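\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\C{{\mathbb C}}
\def\B{{\mathbb B}}
\def\HH{{\mathbb H}}
\def\CC{{\mathcal C}}
\def\LL{{\mathcal L}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the Wong-Rosay theorem]
{A short proof of the Wong-Rosay theorem in almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the almost complex Wong-Rosay theorem of Gaussier and Sukhov from a
single Schwarz lemma, proved by the maximum principle. Neither
pseudoholomorphic discs nor the Kobayashi metric are used.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of B.~Wong \cite{Wo} and J.-P.~Rosay \cite{Ro}, the ball is, up
to biholomorphism, the only bounded domain in $\C^n$ in which an automorphism
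orbit can accumulate at a strictly pseudoconvex boundary point. H.~Gaussier
and A.~Sukhov \cite{GS1} carried this over to almost complex manifolds of real
dimension four. Their proof adapts the scaling method of S.~Pinchuk \cite{Pi}.
It rests on the localization and boundary estimates of the Kobayashi metric
\cite{GS2}, on the existence and deformation of $J$-holomorphic discs
\cite{NW}, on coordinates built from two foliations by such discs, and on a
priori estimates for them \cite{Sik}. Later work \cite{GS3,Le}, also by
scaling, covers higher dimensions, where the ball must be replaced by a family
of model domains.

This note gives a proof which needs none of these results on discs or on the
Kobayashi metric. We keep the scaling, in polynomial coordinates, and obtain
all the compactness from one Schwarz lemma. The source in this lemma is almost
complex, so it controls the scaled maps and their inverses alike. Besides
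Ascoli's theorem and the completeness of the Bergman metric of the ball, we
quote only interior regularity for linear elliptic equations, to see that a
Lipschitz limit is smooth.

Several ingredients are borrowed. The Schwarz lemma follows an argument of
N.~Sibony \cite{Sib} and uses the function $\log|z|+A|z|$ of E.~Chirka (see
\cite[Lemma~3]{GS2}, \cite[Lemma~1.4]{IR}). For discs it is in \cite{GS2},
where it is also applied in scaled coordinates. What we add is the opposite
barrier $\log|z|-A|z|$ on the source, which makes discs unnecessary. The
straightening of the limit structure is a case of a computation in
\cite[Section~2]{GS3}. The idea of controlling the inverse maps through one
fixed member of the sequence comes from \cite[Section~4]{GS1}.

\section{Statement of the results}

Manifolds, almost complex structures and maps between manifolds are
$\CC^\infty$ unless otherwise stated. A map $h:(Y,I')\to(X,I)$ is
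\emph{holomorphic} if $dh\circ I'=I\circ dh$. We write $J_{st}$ for the
standard structure and $\B$ for the unit ball of $\C^2$. Our data are the
following:

\smallskip
\noindent$\bullet$ two almost complex manifolds $(X,I)$ and $(M,J)$ of real
dimension four, with $X$ connected;

\noindent$\bullet$ a point $p\in M$, a relatively compact open neighborhood
$U$ of $p$, and a strictly $J$-plurisubharmonic $\CC^2$ function $r$ near
$\bar U$, with $r(p)=0$ and $dr(p)\neq0$;

\noindent$\bullet$ functions $r_\nu$ of class $\CC^2$ which tend to $r$ in
$\CC^2(\bar U)$;

\noindent$\bullet$ diffeomorphisms $f^\nu$ from $X$ onto open sets
$G^\nu\subset M$ with $G^\nu\cap U=\{x\in U:r_\nu(x)<0\}$, such that the direct
images $J_\nu=f^\nu_*I$ extend smoothly to $\bar U$.

\begin{theorem}\label{thm1}
Suppose that $J_\nu\to J$ in $\CC^1(\bar U)$ and that $f^\nu(x^0)\to p$ for
some $x^0\in X$. Then $(X,I)$ is biholomorphic to $(\B,J_{st})$.
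\end{theorem}

Theorem~1 of \cite{GS1} is the case where $X$ is a bounded domain of
$(\C^2,J_{st})$ and $J_\nu\to J$ in $\CC^2(\bar U)$. Taking $X=G^\nu=D$,
$J_\nu=J$ and $r_\nu=r$ instead, we get:

\begin{corollary}\label{cor}
Let $D\subset M$ be a domain with $D\cap U=\{x\in U:r(x)<0\}$. If an orbit of
the automorphism group of $(D,J)$ accumulates at $p$, then $(D,J)$ is
biholomorphic to $(\B,J_{st})$.
\end{corollary}

The second theorem of \cite{GS1} will follow in a few lines.

\begin{theorem}\label{thm2}
Let $r$ be a strictly $J$-plurisubharmonic $\CC^2$ function on $M$ such that
$D=\{r<0\}$ is a relatively compact domain and $dr\neq0$ on $\partial D$. If
$(D,J)$ is not biholomorphic to $(\B,J_{st})$, then its automorphism group is
compact in the compact-open topology.
\end{theorem}

The condition $dr\neq0$ is among the standing hypotheses of \cite{GS1}, though
it is not repeated in the second theorem there. The remark at the end of
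Section~4 shows that it cannot be omitted.

\section{Preliminaries}

\subsection{Plurisubharmonic functions}
The Levi form of a real $\CC^2$ function $u$ is
$\LL^J(u)(v)=-d(du\circ J)(v,Jv)$. The function is \emph{plurisubharmonic} if
$\LL^J(u)\geq0$, and \emph{strictly} so if $\LL^J(u)$ is positive definite.
Since $d$ commutes with pull-backs, $\LL^{I'}(u\circ h)(v)=\LL^I(u)(dh(v))$
for holomorphic $h:(Y,I')\to(X,I)$. In coordinates,
\begin{equation}\label{levi}
\LL^J(u)(v)=D^2u(v,v)+D^2u(Jv,Jv)
+du\big((\partial_{Jv}J)v-(\partial_vJ)Jv\big).
\end{equation}
Three facts can be read off this formula. The Levi form depends continuously
on $(J,u)\in\CC^1\times\CC^2$. It is nonpositive at a local maximum of $u$. A
smooth convex nondecreasing function of a plurisubharmonic function is
plurisubharmonic.

\subsection{A Schwarz lemma}

\begin{lemma}\label{schwarz}
For every $\Lambda\geq1$ there is a constant $C$ with the following property.
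Let $g$ be a diffeomorphism from $\B$ onto an open subset of an almost complex
manifold $(X,I)$, let $\psi:X\to[0,1]$ be a plurisubharmonic $\CC^2$ function,
and let $I'$ be an almost complex structure on $\B$. Assume that
$$
\|I'\|_{\CC^1(\B)}\leq\Lambda,\qquad \|g^*I\|_{\CC^1(\B)}\leq\Lambda,\qquad
\LL^{g^*I}(\psi\circ g)(v)\geq|v|^2/\Lambda\ \text{ on }\B .
$$
Then $\|d(g^{-1}\circ h)(0)\|\leq C$ for every holomorphic map
$h:(\B,I')\to(X,I)$ with $h(0)=g(0)$.
\end{lemma}

\begin{proof}
All constants below depend only on $\Lambda$. A unitary basis for the
Hermitian form $|v|^2+|I'(0)v|^2$ gives a linear map $P$ with
$P^*I'(0)=J_{st}$, $\|P\|\leq1$ and $\|P^{-1}\|\leq2\Lambda$. Replace $h$ by
$h\circ P$, do the same for $g$, and enlarge $\Lambda$. We may thus assume
that $I'$ and $g^*I$ equal $J_{st}$ at the origin.

For $0<|z|\leq\delta<1$ put
$$
\lambda_\pm(z)=\log|z|\pm|z|/\delta .
$$
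For $J_{st}$, the Levi form of $|z|$ is at least $|v|^2/|z|$, and that of
$\log|z|$ is nonnegative and vanishes for $v=z$. Both of our structures are
$J_{st}+O(|z|)$, while $|d\lambda_\pm|\leq2/|z|$ and
$|D^2\lambda_\pm|\leq2/|z|^2$. By (\ref{levi}), passing from $J_{st}$ to either
of them changes the Levi form of $\lambda_\pm$ by at most $C_1|v|^2/|z|$, with
$C_1$ independent of $\delta$. Fix $\delta<1/C_1$. Then for
$0<|z|\leq\delta$,
\begin{equation}\label{barriers}
\LL^{g^*I}(\lambda_+)\geq0,\qquad\text{and}\qquad
\LL^{I'}(\lambda_-)(v)<0\ \text{ for }v=z .
\end{equation}

Let $\chi:\B\to[0,1]$ be a smooth function supported in $\{|z|<\delta\}$ and
equal to $1$ for $|z|\leq\delta/2$. On $X$ set
$$
\varphi=(\chi\lambda_+)\circ g^{-1}+A\psi ,
$$
the first term being extended by zero. The Levi form of $\chi\lambda_+$ can be
negative only for $\delta/2\leq|z|\leq\delta$, where it is bounded. So for a
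large constant $A$ the function $\varphi$ is plurisubharmonic outside $g(0)$.
Moreover $\varphi\leq A+1$, and $\varphi(g(0))=-\infty$.

For $t>1$ consider $E=t\,\varphi\circ h-\lambda_-$ on $0<|z|\leq\delta$. Since
$|g^{-1}(h(z))|=O(|z|)$, we have $E(z)\to-\infty$ as $z\to0$. Hence $E$ attains
its supremum, unless it is identically $-\infty$. By (\ref{barriers}), wherever
$E$ is finite its Levi form is positive in the direction $v=z$. So the maximum
is attained on $|z|=\delta$, and $E\leq t(A+1)+1-\log\delta$. Letting $t\to1$,
we obtain for small $z$
$$
\log|g^{-1}(h(z))|\leq\varphi(h(z))\leq\log|z|+A+2-\log\delta .\qedhere
$$
\end{proof}

\subsection{Limits of holomorphic maps}
We use the following form of interior regularity \cite[Chapters 6 and 8]{GT}.
Let $P$ be a linear second order scalar elliptic operator with smooth
coefficients, let $u$ be locally Lipschitz, and let $0<\alpha<1$. If $Pu$ is
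locally bounded then $u\in\CC^{1,\alpha}_{loc}$, and if
$Pu\in\CC^{k,\alpha}_{loc}$ then $u\in\CC^{k+2,\alpha}_{loc}$.

\begin{lemma}\label{limit}
Let $h_\nu:(Y,I'_\nu)\to(X,I_\nu)$ be holomorphic maps whose differentials are
locally uniformly bounded. Suppose that $h_\nu\to h$, $I'_\nu\to I'$ and
$I_\nu\to I$ locally uniformly, with $I'$ and $I$ smooth. Then $h$ is smooth
and holomorphic from $(Y,I')$ to $(X,I)$.
\end{lemma}

\begin{proof}
In coordinates, $dh_\nu\to dh$ weakly-$*$ in $L^\infty$, so
$dh\circ I'=I(h)\,dh$ almost everywhere. Therefore
$d(dh\circ I')=d(I(h))\wedge dh$ as distributions. The operator
$Pu=\sum_m\LL^{I'}(u)(\partial/\partial y_m)$ is elliptic by (\ref{levi}), and
the last identity expresses $Ph$ as a smooth function of $(y,h,dh)$. Hence
$h\in\CC^{1,\alpha}_{loc}$, and $h$ is smooth by induction.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Put $\rho(w)=\re w_2+|w_1|^2$, $\HH=\{\rho<0\}\subset\C^2$ and $e=(0,-1)$. The
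domain $\HH$ is biholomorphic to $\B$, and we equip it with its Bergman metric,
which is complete. Open sets \emph{exhaust} a manifold if every compact subset
lies in all but finitely many of them.

\subsection{Scaling}

\begin{lemma}\label{scaling}
For large $\nu$ there are open sets $\Omega_\nu$ exhausting $\HH$,
diffeomorphisms $g_\nu$ from $\Omega_\nu$ onto open subsets of $X$ with
$g_\nu(e)=x^0$, and negative plurisubharmonic $\CC^2$ functions $u_\nu$ on $X$,
such that
$$
g_\nu^*I\to J_{st}\ \text{ in }\CC^1_{loc}(\HH),\qquad
u_\nu\circ g_\nu\to\rho\ \text{ in }\CC^2_{loc}(\HH).
$$
\end{lemma}

\begin{proof}
Fix a coordinate neighborhood $V\subset U$ of $p$. Put $p_\nu=f^\nu(x^0)$ and
$\tau_\nu=-r_\nu(p_\nu)$, so that $0<\tau_\nu\to0$. At $p_\nu$ the form
$dr_\nu-i\,dr_\nu\circ J_\nu$ is complex linear for $J_\nu$, and it has a
nonzero limit. So there are real affine coordinates $z$ centered at $p_\nu$,
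converging to affine coordinates centered at $p$, in which
$$
J_\nu(0)=J_{st},\qquad r_\nu(0)=-\tau_\nu,\qquad dr_\nu(0)=\re dz_2 .
$$
In these coordinates let
$\Theta_\nu(z)=(\sqrt{\tau_\nu}\,z_1,\tau_\nu z_2)$. By Taylor's formula,
$\tau_\nu^{-1}r_\nu\circ\Theta_\nu$ tends in $\CC^2_{loc}(\C^2)$ to
$$
\rho_0(z)=-1+\re z_2+Q(z_1),
$$
where $Q$ is a real quadratic form. Write $J_\nu=(a^\nu_{jk})_{j,k=1,2}$ in
real $2\times2$ blocks. Then
$$
\Theta_\nu^*J_\nu=
\begin{pmatrix}a^\nu_{11}&\tau_\nu^{1/2}a^\nu_{12}\\[2pt]
\tau_\nu^{-1/2}a^\nu_{21}&a^\nu_{22}\end{pmatrix}\circ\Theta_\nu .
$$
Since $a^\nu_{21}(0)=0$ and the $J_\nu$ converge in $\CC^1$, this tends in
$\CC^1_{loc}(\C^2)$ to a structure
$$
J_0(z)v=(iv_1,\ iv_2+\ell(z_1)v_1),
$$
with $\ell$ real linear in $z_1$. The identity $J_0^2=-\mathrm{id}$ says that
$\ell(z_1)$ is antilinear, so
$\ell(z_1)v_1=(\alpha z_1+\beta\bar z_1)\bar v_1$ with $\alpha,\beta\in\C$.

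A function $z_2+q(z_1)$ is $J_0$-holomorphic exactly when
$2i\,\partial q/\partial\bar z_1=\alpha z_1+\beta\bar z_1$. Take
$$
q(z_1)=\frac{\alpha}{2i}|z_1|^2+\frac{\beta}{4i}\bar z_1^2+\gamma z_1^2 ,
$$
with $\gamma$ chosen so that $Q-\re q=\kappa|z_1|^2$ for a real $\kappa$. Then
$\LL^{J_0}(\rho_0)(v)=4\kappa|v_1|^2$. On the other hand
$\LL^{J_\nu}(r_\nu)(v)\geq c|v|^2$ near $p$ for some $c>0$ and all large $\nu$,
which after scaling gives $\LL^{J_0}(\rho_0)(v)\geq c|v_1|^2$. So $\kappa>0$,
and $z\mapsto(\sqrt\kappa\,z_1,\ z_2+q(z_1)-1)$ is a diffeomorphism of $\C^2$
taking $(J_0,\rho_0,0)$ to $(J_{st},\rho,e)$. Let $S$ be its inverse, and put
$$
\Omega_\nu=\HH\cap(\Theta_\nu\circ S)^{-1}(G^\nu\cap V),\qquad
g_\nu=(f^\nu)^{-1}\circ\Theta_\nu\circ S .
$$
Since $\Theta_\nu\circ S\to p$ and
$\tau_\nu^{-1}r_\nu\circ\Theta_\nu\circ S\to\rho$ locally uniformly, the sets
$\Omega_\nu$ exhaust $\HH$. Also $g_\nu(e)=x^0$ and $g_\nu^*I\to J_{st}$ in
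$\CC^1_{loc}(\HH)$.

It remains to extend $r_\nu$ to all of $G^\nu$. Let $\eta:M\to[0,1]$ be smooth,
equal to $0$ near $p$ and to $1$ outside a compact subset of $U$. Fix
$\varepsilon>0$ so small that $r_\nu-\varepsilon\eta$ is
$J_\nu$-plurisubharmonic on $U$ for large $\nu$. Let $\theta$ be smooth, convex
and nondecreasing, with $\theta(t)=t$ for $t\geq-\varepsilon/2$ and $\theta$
constant for $t\leq-\varepsilon$. On $G^\nu\cap U$ the function
$\tilde r_\nu=\theta(r_\nu-\varepsilon\eta)$ is negative and plurisubharmonic,
and it is constant where $\eta=1$. Extend it to $G^\nu$ by this constant. For
large $\nu$ we have $\tilde r_\nu=r_\nu$ on the part of $G^\nu$ in a fixed
neighborhood of $p$, so $u_\nu=\tau_\nu^{-1}\tilde r_\nu\circ f^\nu$ has the
required properties.
\end{proof}

\subsection{Convergence of the scaled maps}
The next statement will be applied twice: to the identity of $X$, and to the
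maps $g_j$ themselves.

\begin{proposition}\label{main}
Let $Y$ be a complete connected Riemannian manifold of dimension four, and let
$Y(R)$ be the open ball of radius $R$ about a point $y^0$. Let $Y_j$ be open
sets exhausting $Y$, with almost complex structures $I_j$ which converge in
$\CC^1_{loc}(Y)$. Let $h_j:(Y_j,I_j)\to(X,I)$ be holomorphic maps with
$h_j(y^0)=x^0$. Then for every $R>0$ there are constants $C,N$ and a compact
set $K\subset\HH$ such that, for all $j,\nu\geq N$,
$$
h_j(Y(R))\subset g_\nu(K)\qquad\text{and}\qquad
\|d(g_\nu^{-1}\circ h_j)\|\leq C\ \text{ on }Y(R).
$$
\end{proposition}

\begin{proof}
We choose charts to which Lemma~\ref{schwarz} applies. Since $Y(R)$ is
relatively compact, there are $j_0$ and charts $\sigma_y:\B\to Y$ with
$\sigma_y(0)=y$, for $y\in Y(R)$, such that $\sigma_y(\B)\subset Y_j$ and the
norms $\|\sigma_y^*I_j\|_{\CC^1(\B)}$ and $\|d\sigma_y(0)^{-1}\|$ are bounded
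uniformly in $y$ and $j\geq j_0$.

For $a\in\HH$ put $s=-\rho(a)$ and
$$
T_a(w)=\big(a_1+\sqrt s\,w_1,\ \ a_2+s(w_2+1)-2\sqrt s\,\bar a_1w_1\big).
$$
Then $T_a(e)=a$ and $\rho\circ T_a=s\rho$. So $T_a$ is an automorphism of
$\HH$, hence an isometry. The ball $e+\frac12\bar\B$ lies in $\HH$, and we set
$$
g_{\nu,a}(z)=g_\nu\big(T_a(e+z/2)\big),\qquad \psi_{\nu,a}=\exp(u_\nu/s).
$$
The function $\psi_{\nu,a}$ is plurisubharmonic on $X$, with values in $[0,1]$.
Let $K\subset\HH$ be any compact set. By Lemma~\ref{scaling}, uniformly for
$a\in K$,
$$
g_{\nu,a}^*I\to J_{st}\ \text{ in }\CC^1(\bar\B),\qquad
\psi_{\nu,a}\circ g_{\nu,a}\to\exp\rho(e+z/2)\ \text{ in }\CC^2(\bar\B).
$$
These limits do not depend on $a$. The second one is strictly
plurisubharmonic, because
$\LL^{J_{st}}(\exp\rho)(v)=(4|v_1|^2+|v_2+2\bar w_1v_1|^2)\exp\rho$. Thus, for
$a\in K$ and $\nu$ larger than some $\nu(K)$, the pair
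$(g_{\nu,a},\psi_{\nu,a})$ satisfies the hypotheses of Lemma~\ref{schwarz} with
an absolute constant.

If $y\in Y(R)$ and $h_j(y)=g_\nu(a)$ with $a\in K$, apply that lemma to
$h_j\circ\sigma_y$. Since $T_a$ is an isometry, we get a constant $C$,
\emph{independent of $K$}, such that for $j\geq j_0$ and $\nu\geq\nu(K)$
\begin{equation}\label{lip}
\|d(g_\nu^{-1}\circ h_j)(y)\|\leq C\quad
\text{ whenever }y\in Y(R)\text{ and }h_j(y)\in g_\nu(K).
\end{equation}

Now take for $K$ the closed ball of radius $CR+1$ about $e$, which is compact
since $\HH$ is complete. Let $\gamma:[0,1]\to Y$ be a path of length less than
$R$ starting at $y^0$. The set of $t$ with $h_j(\gamma([0,t]))\subset g_\nu(K)$
contains $0$ and is closed. It is also open. Indeed, for such $t$ the path
$g_\nu^{-1}\circ h_j\circ\gamma|_{[0,t]}$ starts at $e$ and has length at most
$CR$ by (\ref{lip}), so it ends in the interior of $K$. Hence
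$h_j(Y(R))\subset g_\nu(K)$, and (\ref{lip}) holds on all of $Y(R)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm1}]
Give $X$ a complete Riemannian metric. First apply Proposition~\ref{main} with
$Y=X$, $I_j=I$ and $h_j=\mathrm{id}$. On any ball of $X$, the maps $g_\nu^{-1}$
are defined for large $\nu$, take values in a fixed compact subset of $\HH$,
and have uniformly bounded differentials.

Next apply it with $Y=\HH$, $I_j=g_j^*I$ and $h_j=g_j$, and fix $\nu=N$. On any
ball of $\HH$, the maps $g_j=g_N\circ(g_N^{-1}\circ g_j)$, $j\geq N$, take
values in the compact set $g_N(K)\subset X$ and have uniformly bounded
differentials.

By Ascoli's theorem, along a subsequence $g_\nu^{-1}\to F:X\to\HH$ and
$g_\nu\to g:\HH\to X$ locally uniformly. Passing to the limit gives
$F\circ g=\mathrm{id}$ and $g\circ F=\mathrm{id}$. By Lemma~\ref{limit}, $F$
and $g$ are smooth and holomorphic for $I$ and $J_{st}$. So $(X,I)$ is
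biholomorphic to $\HH$, and hence to $\B$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

On a relatively compact neighborhood of $\bar D$, the function $r$ is bounded
and its Levi form has a positive lower bound. Apply Lemma~\ref{schwarz} with
this neighborhood as target and with an increasing affine function of $r$ as
$\psi$. It bounds the differentials of all automorphisms of $(D,J)$, uniformly
on each compact subset of $D$. So every sequence of automorphisms has a
subsequence $(f^\nu)$ such that $f^\nu$ and $(f^\nu)^{-1}$ converge locally
uniformly to maps $f,f':D\to\bar D$. By Corollary~\ref{cor}, neither limit takes
a value in $\partial D$. Therefore $f\circ f'=f'\circ f=\mathrm{id}$, and $f$
is an automorphism by Lemma~\ref{limit}. The compact-open topology being
metrizable, the group is compact. \qed

\medskip
\noindent{\it Remark.} Theorem~\ref{thm2} fails if $dr$ may vanish on
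$\partial D$. On the smooth surface $M=\{(a,b,c)\in\C^3:ab=c(1-c)\}$ take
$r=|a|^2+|b|^2+4|c|^2-4\re c$. The map $(u,v)=(a/c,b/c)$, for which
$1/c=1+uv$, is a biholomorphism from the relatively compact set $D=\{r<0\}$
onto the cone
$$
\{|u|^2+|v|^2<4\re(uv)\}=\{3|u-\bar v|^2<|u+\bar v|^2\}.
$$
This cone retracts onto a circle, so it is a domain which is not biholomorphic
to $\B$. Yet the positive dilations act on it with unbounded orbits.

\end{document}
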